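\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{convention}{Convention}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\begin{document}
\title[Ricci rigidity of isoparametric tubes]{Ricci rigidity of isoparametric tubes at nearly maximal volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ge conjectured that a mean convex isoparametric tube in the unit sphere
$S^{n+1}$ is the only compact manifold of Ricci curvature at least $n$ whose
boundary has the same metric and at least the same 2nd fundamental form.
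Hang and Wang proved this when the boundary has one principal curvature, and
Lai when it has two. Their maximum principle rests on a convexity that is
absent when there are three, four or six.

We prove the conjecture for every isoparametric family, homogeneous or not,
and for every radius up to and including that of the minimal hypersurface,
provided that the manifold falls short of the tube in volume by less than a
constant depending only on the family. In particular, no small deformation of
a tube is a counterexample. The conjecture without a volume hypothesis remains
open in general.
\end{abstract}

\keywords{isoparametric hypersurface, Clifford system, Ricci curvature, rigidity}
\subjclass{Primary 53C24, 53C40}
\maketitle

\section{Introduction}

In~\cite{HW}, Hang and Wang showed that a compact $(n+1)$-manifold with
$\Ric\geq n$, whose boundary is convex and isometric to the unit $n$-sphere, is
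the hemisphere. They proved the corresponding statement for smaller balls as
well. With scalar curvature in place of Ricci curvature the statement is
Min-Oo's conjecture, which Brendle, Marques and Neves~\cite{BMN} disproved by
deforming the hemisphere.

Balls are the simplest isoparametric tubes. Let $T_\tau\subset S^{n+1}$ be the
tube of radius $\tau$ around a focal submanifold of an isoparametric family
with $g$ principal curvatures, and suppose that its boundary $M_\tau$ has
nonnegative mean curvature. Ge~\cite[Conjecture 2]{Ge} conjectured that a
compact manifold $N$ satisfying
\begin{equation}\label{fill}
\Ric_N\geq n,\qquad \partial N \mbox{ is isometric to } M_\tau,\qquad
\II_{\partial N}\geq \II_{M_\tau}
\end{equation}
is isometric to $T_\tau$. The case $g=1$ is the theorem of Hang and Wang, and
the case $g=2$ is due to Lai~\cite{La}. Miao and Wang~\cite{MW} extended the
theorem of Hang and Wang to a class of convex boundaries, which contains no
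isoparametric hypersurface with $g\geq 2$. We know of no result on the
conjecture for $g=3,4,6$.

The difficulty is easy to locate. Hang and Wang extend a linear function $f$
from the boundary to a solution of $\Delta u+(n+1)u=0$, and apply the Hopf
lemma to the subharmonic function $|\nabla u|^2+u^2$. This calls for
$\II(\nabla f,\nabla f)\geq 0$. On a product of two spheres one can arrange it
by letting $f$ depend on the convex factor alone. For $g\geq 3$ there is no
such factor.

We will prove that {\em for each isoparametric family with $g\geq 3$ there is a
$\delta>0$ such that, for all mean convex tubes of the family, \eqref{fill} and
$\vol N>\vol T_\tau-\delta$ imply that $N$ is isometric to $T_\tau$.} Nothing is
assumed about the topology of $N$ or the derivatives of its metric. We will
also prove the conjecture, with no volume hypothesis, for manifolds that
inherit the symmetries of a homogeneous $M_\tau$, with one family excepted. We
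do not know how to remove the volume hypothesis in general, so this falls
short of the full conjecture.

We begin by extending all linear functions at once, which turns the function
of Hang and Wang into a subharmonic matrix. From a sequence of counterexamples
we then extract, by rescaling, a nonzero measure $\mu$ on the round tube with
values in the positive semidefinite matrices. The remaining task is to find a
positive definite matrix function that integrates to zero against $\mu$. For a
homogeneous family we obtain one by rotating a vector in the normal plane of
the hypersurface. For the families of Ferus, Karcher and
M\"{u}nzner~\cite{FKM} we write one down in terms of the Clifford system, and
its positivity comes down to an inequality between the two multiplicities.

\section{Preliminaries}
\subsection{Isoparametric tubes}

We refer to~\cite{CR} for the general theory. Fix an isoparametric family with
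$g\geq 3$ in $S:=S^{n+1}\subset\R^{n+2}$, and let $x$ be the position vector.
Let $t$ be the distance to one of the two focal submanifolds, which we call the
{\em core}. The core is connected and has codimension at least 2. Write
$M_\tau$ and $T_\tau$ for the sets $\{t=\tau\}$ and $\{t\leq\tau\}$, and put
$\nu:=\nabla t$. We call the span of $x$ and $\nu$ the {\em normal plane}.

All 2nd fundamental forms are taken with respect to the outward normal, so that
$\II(Y,Z)=\la\nabla_Y\nu,Z\ra$. The largest principal curvature of $M_t$ is
$\cot t>0$. The mean curvature $H:=\tr\II$ is a strictly decreasing function of
$t$ with a unique zero $t_0$. On $M_t$ we have
\begin{equation}\label{lapx}
\Delta_{M_t}x=-nx-H\nu.
\end{equation}

A Clifford system on $\R^{2l}$ consists of symmetric matrices $P_0,\cdots,P_m$
with $P_iP_j+P_jP_i=2\delta_{ij}I$. Put $p_i:=\la P_ix,x\ra$ and
$p:=(p_0,\cdots,p_m)$. The levels of $|p|$ in the sphere form an isoparametric
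family with $g=4$ and multiplicities $(m_1,m_2)=(m,l-m-1)$, provided these are
positive. Its focal submanifolds are $M_+=\{p=0\}$ and $M_-=\{|p|=1\}$.

The classification, which is due to Cartan for $g=3$ and was completed
in~\cite{CCJ,Ch} for $g=4$ and in~\cite{DN,Mi} for $g=6$, says that every
family is homogeneous or comes from a Clifford system. We need it in the
following form. Let $K$ be the group of all orthogonal transformations that
preserve $t$.

\begin{lemma}\label{cases}
At least one of the following holds.
\begin{itemize}
\item[(A)] $K$ is transitive on each hypersurface $M_t$, and its isotropy group
at a point of $M_t$ fixes no nonzero vector tangent to $M_t$.
\item[(B)] The core is $M_+$ for a Clifford system with $m_2\geq 2$.
\item[(C)] The core is $M_-$ for a Clifford system with $m_1\geq 2$ and
\begin{equation}\label{mult}
\Big(1+\frac{1}{m_1}+\frac{1}{m_2}\Big)^2<1+\frac{m_2}{m_1}.
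\end{equation}
\end{itemize}
Moreover, {\rm (A)} holds for every homogeneous family, except possibly the one
with multiplicities $(9,6)$.
\end{lemma}

\noindent {\em Proof}. By~\cite{HL}, a homogeneous family consists of the
isotropy orbits of a compact symmetric space of rank two, with Cartan
decomposition ${\mathfrak k}+{\mathfrak p}$. The normal plane is a maximal
abelian subspace ${\mathfrak a}$, and the tangent space is the sum of the root
spaces ${\mathfrak p}_\alpha$. If all roots take values in $\pi{\mathbb Z}$ at
$Z\in{\mathfrak a}$, then ${\rm Ad}(\exp Z)$ restricts to an element of $K$ that
fixes ${\mathfrak a}$ and acts on ${\mathfrak p}_\alpha$ by $\cos\alpha(Z)$. Any
indivisible root is simple for some ordering, so for such a root this sign can
be made $-1$. Hence a fixed tangent vector lies in the sum of the spaces
${\mathfrak p}_{2\alpha}$.

This sum is zero unless ${\mathfrak p}$ is ${\mathbb C}^{2\times k}$,
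${\mathbb H}^{2\times k}$ or $\Lambda^2{\mathbb C}^5$, or the family is the one
with multiplicities $(9,6)$. In the first three cases we may take
${\mathfrak a}$ to consist of real matrices, and then the sum consists of purely
imaginary ones. The automorphisms of ${\mathbb C}$ or ${\mathbb H}$, applied
entrywise, belong to $K$. This gives (A).

Any family not yet covered comes from a Clifford system with $m\geq 3$. We read
the following from~\cite{FKM}. The families $(5,2)$, $(6,1)$ and the definite
$(4,3)$ are homogeneous. The family $(3,4)$ is congruent to the indefinite
$(4,3)$, so each of its focal submanifolds is an $M_+$, and (B) holds. All the
others, except $(9,6)$, have $m_2\geq 7$ and $m_2/m_1\geq 7/8$. For these,
\eqref{mult} follows from $(31/21)^2<12/5$ if $m_1\leq 5$, and from
$(55/42)^2<15/8$ if $m_1\geq 6$. For $(9,6)$ it reads $(23/18)^2<5/3$. $\Box$

\vspace{3mm}

We will also use Reilly's theorem~\cite{Re}. If a compact $(n+1)$-manifold has
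$\Ric\geq n$ and its boundary has $H\geq 0$, then its first Dirichlet eigenvalue
$\lambda_1$ is at least $n+1$, with equality only for the hemisphere. In
particular, $\lambda_1(T_{t_0})>n+1$.

\subsection{Gluing and spectral convergence}

\begin{definition}
Let $0<\tau\leq t_0$. A {\em filling} of $M_\tau$ is a compact connected
Riemannian manifold $N$, together with an isometry of $\partial N$ onto
$M_\tau$, for which~\eqref{fill} holds. Its {\em deficit} is
$\vol T_\tau-\vol N$. It is {\em trivial} if it is isometric to $T_\tau$.
\end{definition}

Given a filling, replace $T_\tau$ by $N$ inside $S$ to form a closed manifold
$X$. It contains the round open set $U:=\{t>t_0\}$. In Fermi coordinates along
the seam $M_\tau$, the metric of $X$ is Lipschitz, and it is smooth on each
side. By elliptic regularity for transmission problems, a weak solution of
$\Delta u=-\lambda u$ is smooth up to the seam from each side and is $C^1$
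across it.

We quote three results.
\begin{itemize}
\item[(i)] Since $\II_{\partial N}\geq\II_{M_\tau}$, the metric of $X$ is a
uniform limit of smooth metrics with $\Ric\geq n-o(1)$~\cite{Sc}. In particular,
the deficit is nonnegative by Bishop's inequality.
\item[(ii)] Closed $(n+1)$-manifolds with $\Ric\geq n$, whose volumes tend to
$\vol S$, converge to $S$ in the measured Gromov-Hausdorff sense~\cite{Co,CC}.
\item[(iii)] Consider a measured Gromov-Hausdorff convergent sequence of closed
$(n+1)$-manifolds, or limits of such, with uniform bounds on the diameter and on
the Ricci curvature from below. Then the eigenvalues converge. Along a
subsequence, the members of an orthonormal eigenbasis converge uniformly to
those of an orthonormal eigenbasis of the limit~\cite{CC,GMS}.
\end{itemize}

\begin{lemma}\label{transplant}
Let $N_j$ be fillings, of possibly different radii, whose deficits tend to zero.
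After passing to a subsequence, there are Borel maps $\pi_j:X_j\to S$ that are
the identity on $U$, send $X_j\setminus U$ into $T_{t_0}$, and have the
following property. For each $\eta\in C^\infty(S)$ there are finite sums
$\eta_j$ of eigenfunctions of $X_j$ such that
$$
\eta_j-\eta\circ\pi_j\to 0,\qquad \Delta\eta_j-(\Delta\eta)\circ\pi_j\to 0
$$
uniformly, and $\eta_j\to\eta$ in $C^1$ on compact subsets of $U$.
\end{lemma}

\noindent {\em Proof}. By (i) and (ii), $X_j$ converges to $S$. Let $\pi_j$ be
Borel Gromov-Hausdorff approximations. By the Arzel\`{a}-Ascoli argument, a
subsequence of the restrictions $\pi_j|_U$ converges uniformly. On a small ball
in $U$ the distance of $X_j$ is the round one, so the limit is a local isometry.
As $U$ is connected, the limit is the restriction of an isometry of $S$, which
we may take to be the identity.

Each point of $U$ stays a definite distance from $X_j\setminus U$. Hence
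$\pi_j(X_j\setminus U)$ accumulates only in $T_{t_0}$, and a uniformly small
change puts $\pi_j$ in the stated form.

For a polynomial $\eta$, the functions $\eta_j$ are supplied by (iii).
Polynomials are dense in $C^2(S)$, so a diagonal argument gives the general
case. The $C^1$ convergence follows from interior elliptic estimates. $\Box$

\section{A subharmonic matrix}

Let $N$ be a filling of $M_\tau$. For $t_1\geq\tau$, let $Y\subset X$ be the
union of $N$ and $\{\tau\leq t\leq t_1\}$.

We first recall the computation of Hang and Wang~\cite{HW}. Let $u$ solve
$\Delta u+(n+1)u=0$, and put $\phi:=|\nabla u|^2+u^2$. Away from the seam,
Bochner's formula gives
\begin{equation}\label{bochner}
\frac12\Delta\phi=|\nabla^2u+uI|^2+\Ric(\nabla u,\nabla u)-n|\nabla u|^2\geq 0.
\end{equation}
If $f$ is the restriction of $u$ to a hypersurface and $\chi:=u_\nu$, then
\begin{equation}\label{normal}
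\frac12\phi_\nu=\la\nabla f,\nabla\chi\ra-\II(\nabla f,\nabla f)
-\chi(\Delta f+nf+H\chi).
\end{equation}
The two sides of the seam share $f$ and $\chi$, and the inner side has the
larger $\II$. So $\phi_\nu$ can only jump upwards across the seam, and $\phi$ is
weakly subharmonic on $Y$.

Now suppose that $u:Y\to\R^{n+2}$ solves
\begin{equation}\label{dirichlet}
\Delta u+(n+1)u=0,\qquad u=x\;\mbox{ on }\partial Y.
\end{equation}
Let ${\mathcal U}$ be the square matrix with columns
$u,e_1(u),\cdots,e_{n+1}(u)$, where the $e_i$ form an orthonormal frame, and set
$$
\Psi:={\mathcal U}{\mathcal U}^T-I.
$$
For a unit vector $a$, the function $\la\Psi a,a\ra+1$ is the $\phi$ of
$\la u,a\ra$. Thus $\Delta\Psi\geq 0$, where inequalities between matrices are
meant in the sense of quadratic forms. Writing $u_\nu=\nu+\xi$, we have
\begin{equation}\label{bdry}
\Psi=\nu\xi^T+\xi\nu^T+\xi\xi^T\quad\mbox{on }\partial Y.
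\end{equation}
If $t_1>\tau$, then~\eqref{lapx} and~\eqref{normal} give, on $\partial Y$,
\begin{equation}\label{bdry2}
\frac12\la\Psi_\nu a,a\ra=\la D_{a^\top}\xi,a\ra-H\la\nu+\xi,a\ra\la\xi,a\ra,
\end{equation}
where $a^\top$ is the part of $a$ tangent to $M_{t_1}$. Finally, the function
$w:=(|u|^2-1)/2$ satisfies
\begin{equation}\label{weq}
\Delta w+2(n+2)w=\tr\Psi,\qquad |w|\leq|\Psi|,
\end{equation}
with $w=0$ and $w_\nu=\la x,\xi\ra$ on $\partial Y$. The inequality holds because
$2w$ is a diagonal entry of ${\mathcal U}^T{\mathcal U}-I$, which has the same
eigenvalues as $\Psi$.

\begin{lemma}\label{equality}
If $\Psi=0$ on $Y$ and $\xi=0$, then $N$ is trivial. When $t_1>\tau$, it is
enough that $\xi=0$.
\end{lemma}

\noindent {\em Proof}. If $\Psi=0$, then ${\mathcal U}$ is orthogonal, so $u$ is
a local isometry into $S$. Since $\xi=0$, it extends by the identity to a local
isometry $X\to S$, and it is the identity on $\{t\geq\tau\}$. The extension is a
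covering map, hence a bijection, and so it carries $N$ onto $T_\tau$.

If $t_1>\tau$ and $\xi=0$, then $\Psi$ and $\Psi_\nu$ vanish on $\partial Y$.
So $\Delta\Psi\geq 0$ has integral zero. Thus $\Psi$ is harmonic with zero
boundary values, and $\Psi=0$. $\Box$

\vspace{3mm}

Symmetry removes the tangential part of $\xi$, and with it the need for
convexity.

\begin{proposition}\label{symmetric}
In case {\rm (A)}, a filling is trivial if the action of $K$ on its boundary
extends to an isometric action on the filling.
\end{proposition}

\noindent {\em Proof}. Take $Y=N$. Since $\II_{\partial N}$ has a positive
eigenvalue, $N$ is not a hemisphere. By Reilly's theorem, \eqref{dirichlet} has a
unique solution, which is therefore equivariant. By (A), $\xi$ is a combination
of $x$ and $\nu$ with constant coefficients.

It follows from~\eqref{bdry} that the largest eigenvalue of $\Psi$ is constant
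on $\partial N$. Since $\la\Psi x,x\ra\geq 0$, this eigenvalue is nonnegative,
and at a given $y\in\partial N$ it has a unit eigenvector $a$ in the normal
plane. The function $\phi$ of $\la u,a\ra$ attains its maximum at $y$. At that
point $\nabla f=0$ and $\chi^2\geq\la\nu,a\ra^2$, so
$$
\frac12\phi_\nu=-H_{\partial N}\chi^2+H\chi\la\nu,a\ra\leq 0,
$$
because $H_{\partial N}\geq H\geq 0$. By the Hopf lemma $\phi$ is constant, and
by~\eqref{bochner}, $\nabla^2\la u,a\ra=-\la u,a\ra I$.

The vectors $a$ satisfying the last equation form a nonzero $K$-invariant
subspace. This is all of $\R^{n+2}$, as $K$ acts irreducibly when $g\geq 3$.
Hence $\Psi$ is constant. It kills the tangent vectors of $M_\tau$, which span
$\R^{n+2}$, so $\Psi=0$. Then $u$ is a local isometry and $u_\nu=\pm\nu$. The
minus sign would give $\II_{\partial N}=-\II_{M_\tau}$, contrary to~\eqref{fill}.
Now Lemma~\ref{equality} applies. $\Box$

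\section{The rescaled limit}

\begin{convention}
In this section we fix $t_1>t_0$ with $\lambda_1(T_{t_1})>n+1$, and write
$T:=T_{t_1}$ and $\Sigma:=M_{t_1}$. For a map $v$ from a part of $S$ to
$\R^{n+2}$, we let $V$ be its extension homogeneous of degree one, and $DV$ the
Jacobian matrix of $V$.
\end{convention}

The maximum principle bounds $\Psi$ from above only. The next lemma shows that
this is enough for compactness.

\begin{lemma}\label{segments}
There are $t_*\in(t_0,t_1)$ and $C>0$ with the following property. If $v$ is
$C^1$ on $\{t_0<t\leq t_1\}$, vanishes on $\Sigma$, and satisfies
$\la DVe,e\ra\leq 2$ for all unit vectors $e$, then $|v|\leq C$ on $M_{t_*}$.
\end{lemma}

\noindent {\em Proof}. Extend $t$ to be homogeneous of degree zero. Let
$y\in M_{t_*}$, and let $e_1$ be a unit principal vector at $y$ for the
curvature $\cot t_*$. Uniformly in $y$ and $t_*$,
$$
t(y+re)=t_*+r\la e,\nu\ra+O(r^2),\qquad
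t(y\pm re_1)=t_*+\frac{r^2}{2}\cot t_*+O(r^3).
$$
Choose $r_0$ small, then $t_*$ close to $t_1$, and then $\kappa>0$ small. Let $e$
be a unit vector that either has $\la e,\nu\ra\geq 1/2$ or is a positive multiple
of $\pm e_1-\kappa\nu$. Then the segment from $y$ to $y+r_0e$ stays in
$\{t>t_0\}$ and ends in $\{t>t_1\}$. Integrating up to the first point where
$t=t_1$, we find
$$
\la v(y),e\ra\geq-2r_0.
$$
The two directions $\pm e_1-\kappa\nu$ together bound $\la v,\nu\ra$ from above,
and $e=\nu$ bounds it from below. The directions $(\nu+e')/\sqrt2$, with $e'$ a
unit vector orthogonal to $\nu$, then bound the rest of $v$. $\Box$

\begin{proposition}\label{limit}
Suppose there are nontrivial fillings $N_j$ whose deficits tend to zero. Then
there are a smooth map $v$ on the collar $\{t_*<t\leq t_1\}$, and a finite
measure $\psi$ on $T$ with values in the symmetric matrices, such that the
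following hold.
\begin{itemize}
\item[(a)] $\Delta v+(n+1)v=0$. On $\Sigma$, $v$ vanishes and $\xi:=v_\nu$ does
not vanish identically.
\item[(b)] On the collar, $\psi=DV+DV^T$. On $\Sigma$,
$$
\psi=\nu\xi^T+\xi\nu^T,\qquad
\frac12\la\psi_\nu a,a\ra=\la D_{a^\top}\xi,a\ra-H\la\nu,a\ra\la\xi,a\ra.
$$
\item[(c)] In the interior of $T$, $\mu:=\frac12\Delta\psi$ is a positive
semidefinite measure supported in $T_{t_*}$.
\item[(d)] If $\zeta\in C^\infty(T)$ and $\Delta\zeta+2(n+2)\zeta=0$, then
$$
\int_T\zeta\tr\psi=\int_\Sigma\zeta\la x,\xi\ra.
$$
\end{itemize}
\end{proposition}

\noindent {\em Proof}. The first Dirichlet eigenfunction of a slightly larger
tube provides $h\in C^\infty(S)$ with $h\geq 2$ and $\Delta h+(n+1)h\leq-2$ on
$T$. For large $j$, the functions $h_j$ of Lemma~\ref{transplant} satisfy
$$
h_j\geq 1,\qquad \Delta h_j+(n+1)h_j\leq-1\quad\mbox{on }Y_j.
$$
Hence $\Delta+n+1$ obeys the maximum principle on $Y_j$, and~\eqref{dirichlet}
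has a solution $u_j$. Let $\Psi_j,\xi_j,w_j$ be the associated quantities, and put
$$
\epsilon_j:=\max_\Sigma|\xi_j|.
$$
By Lemma~\ref{equality}, $\epsilon_j>0$.

Apply Lemma~\ref{transplant} to the components of $x$ to get maps $x_j$.
Comparison with small multiples of $h_j$ shows that $u_j-x_j\to 0$ uniformly.
Near $\Sigma$ the metric is round, so boundary estimates give $\epsilon_j\to 0$.

By~\eqref{bdry} and subharmonicity,
\begin{equation}\label{upper}
\Psi_j\leq 3\epsilon_jI\quad\mbox{on }Y_j
\end{equation}
for large $j$. On $\{t_0<t\leq t_1\}$, set $v_j:=(u_j-x)/\epsilon_j$. There we have
$$
\Psi_j/\epsilon_j=DV_j+DV_j^T+\epsilon_jDV_jDV_j^T.
$$
The last term is positive semidefinite, so by~\eqref{upper} we may apply
Lemma~\ref{segments} to $v_j$. The maximum principle then bounds $v_j$ on
$\{t_*\leq t\leq t_1\}$. By Schauder estimates, a subsequence converges smoothly
on compact subsets of the collar, including $\Sigma$. The limit $v$ has
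$\max_\Sigma|v_\nu|=1$, which proves (a).

In particular, $\Psi_j$ and its normal derivative are $O(\epsilon_j)$ on
$\Sigma$. So the nonnegative measure $\Delta\tr\Psi_j$ has mass $O(\epsilon_j)$,
and Green's formula gives
$$
\int_{Y_j}(-\Delta h_j)\tr\Psi_j=O(\epsilon_j).
$$
The weight $-\Delta h_j$ is bounded and at least 1. Therefore the positive
semidefinite matrix $3\epsilon_jI-\Psi_j$ has integral $O(\epsilon_j)$, and
\begin{equation}\label{L1}
\int_{Y_j}|\Psi_j|=O(\epsilon_j).
\end{equation}
Push the measures $\epsilon_j^{-1}\Psi_j\,d\vol$ forward to $T$ by $\pi_j$, and
let $\psi$ be the weak limit of a subsequence. Then (b) follows
from~\eqref{bdry} and~\eqref{bdry2}.

Let $\eta\in C^\infty(S)$ be positive. For large $j$ so is $\eta_j$, whence
$$
\int_{Y_j}\Psi_j\Delta\eta_j\geq
\int_\Sigma\big(\Psi_j(\eta_j)_\nu-\eta_j(\Psi_j)_\nu\big).
$$
Dividing by $\epsilon_j$ and using~\eqref{L1}, we obtain the same inequality for
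$\psi$ and $\eta$. By continuity it holds for all $\eta\geq 0$. Thus
$\Delta\psi\geq 0$ in the interior of $T$. Since $V$ is harmonic, $\psi$ is
harmonic on the collar. This proves (c).

For (d), extend $\zeta$ smoothly to $S$. By~\eqref{weq},
$$
\int_{Y_j}\zeta_j\tr\Psi_j-\int_\Sigma\zeta_j\la x,\xi_j\ra
=\int_{Y_j}w_j\big(\Delta\zeta_j+2(n+2)\zeta_j\big).
$$
The right hand side is $o(\epsilon_j)$ by~\eqref{weq} and~\eqref{L1}. $\Box$

\begin{lemma}\label{nonzero}
The measure $\mu$ is not zero.
\end{lemma}

\noindent {\em Proof}. Otherwise $\psi$ is harmonic, and so analytic, in the
interior of $T$. Extend it to be homogeneous of degree zero on the cone over
that interior. The Saint-Venant equations
$$
\partial_k\partial_l\psi_{ij}+\partial_i\partial_j\psi_{kl}
=\partial_j\partial_k\psi_{il}+\partial_i\partial_l\psi_{jk}
$$
hold over the collar by (b), hence everywhere. They say that $DV+DV^T=\psi$ is
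solvable on every ball in the cone. The solutions are analytic and unique up to
infinitesimal rigid motions. Hence our $V$ continues analytically along every
path in the cone.

The core has codimension at least 2, so every loop can be moved off it, and then
along normal geodesics into the collar. The continuation is therefore single
valued. It is still harmonic and homogeneous of degree one. Thus $v$ extends to
a solution of $\Delta v+(n+1)v=0$ on $T$ that vanishes on $\Sigma$. Since
$\lambda_1(T)>n+1$, we get $v=0$, which contradicts (a). $\Box$

\vspace{3mm}

For a smooth symmetric matrix function $W$ on $T$, put
$$
\dv W:=\sum_{i=1}^{n+1}(D_{e_i}W)e_i,\qquad \ell(W):=nWx-\dv W,
$$
where the $e_i$ form an orthonormal frame of $S$.

\begin{definition}
A {\em multiplier} on $T$ is a pair of a smooth symmetric matrix function $W$
and a smooth function $\zeta$ such that
$$
\Delta W=0,\qquad \Delta\zeta+2(n+2)\zeta=0,\qquad W+\zeta I>0\quad\mbox{on }T,
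$$
and $\ell(W)=2\zeta x+\nabla\zeta$ on $\Sigma$.
\end{definition}

\begin{proposition}\label{criterion}
If $T$ carries a multiplier, then the deficits of the nontrivial fillings are
bounded away from zero.
\end{proposition}

\noindent {\em Proof}. If not, we have $v,\psi,\mu$ as in
Proposition~\ref{limit}. Let $B$ be any smooth symmetric matrix function on $T$,
and let $e_1,\cdots,e_n$ be tangent to $\Sigma$. By (b),
$$
\frac12\big(\la B,\psi_\nu\ra-\la B_\nu,\psi\ra\big)
=\sum_{i=1}^n\la Be_i,D_{e_i}\xi\ra-\la HB\nu+B_\nu\nu,\xi\ra.
$$
Integrating the sum by parts over $\Sigma$ and using~\eqref{lapx}, we see that
Green's formula takes the form
\begin{equation}\label{green}
\int_T\la B,\mu\ra=\frac12\int_T\la\Delta B,\psi\ra+\int_\Sigma\la\ell(B),\xi\ra.
\end{equation}
Take $B=W+\zeta I$. Since $\ell(\zeta I)=n\zeta x-\nabla\zeta$, we have
$\ell(B)=(n+2)\zeta x$ on $\Sigma$. Also $\frac12\Delta B=-(n+2)\zeta I$. By (d),
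the right hand side of~\eqref{green} vanishes. As $B>0$ and $\mu\geq 0$, this
forces $\mu=0$, contrary to Lemma~\ref{nonzero}. $\Box$

\section{Multipliers on homogeneous tubes}

\begin{lemma}\label{homogeneous}
In case {\rm (A)}, $T_{t_1}$ carries a multiplier for all $t_1$ near $t_0$.
\end{lemma}

\noindent {\em Proof}. For $0\leq\theta\leq\pi/2$, define on $\Sigma=M_{t_1}$
$$
b:=\cos\theta\;x+\sin\theta\;\nu,\qquad
b^\perp:=-\sin\theta\;x+\cos\theta\;\nu.
$$
Let $W$ be the harmonic extension of $bb^T$ to $T_{t_1}$, and let
$L:=W_\nu+HW$ on $\Sigma$. The tangential terms in $\dv W$ add up to
$(n\cos\theta+H\sin\theta)b$, so
$$
\ell(W)=-L\nu\quad\mbox{on }\Sigma.
$$
Since $W$ is equivariant, (A) shows that $L\nu$ is a combination of $x$ and $\nu$
with constant coefficients.

Fix $y\in\Sigma$. For a unit vector $a$, the harmonic function $\la Wa,a\ra$ takes
values in $[0,1]$. When $a=b(y)$ it equals 1 at $y$. It is not constant, because
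$b(\Sigma)$ is a parallel hypersurface or a focal submanifold. By the Hopf lemma,
$\la W_\nu b,b\ra>0$. This quantity is continuous in $(\theta,t_1)$, and
$H(t_0)=0$. When $a=b^\perp(y)$ the function vanishes at $y$. Hence, for $t_1$
near $t_0$ and all $\theta$,
\begin{equation}\label{hopf}
\la Lb,b\ra>0,\qquad \la Lb^\perp,b^\perp\ra\leq 0.
\end{equation}
At $\theta=0$ the second inequality is strict, again by the Hopf lemma, since
$\Sigma$ does not lie in a hyperplane.

Thus $\la L\nu,\nu\ra$ is negative at $\theta=0$ and positive at $\theta=\pi/2$.
Choose $\theta\in(0,\pi/2)$ at which it vanishes. Then $L\nu=\kappa x$ for a
constant $\kappa$, and by~\eqref{hopf}
$$
\kappa\sin2\theta=\sin^2\theta\,\la Lb,b\ra-\cos^2\theta\,\la Lb^\perp,b^\perp\ra>0.
$$
As $W\geq 0$ and $\ell(I)=nx$, the matrix $W+(\kappa/n)I$ is positive definite and
harmonic, and its $\ell$ vanishes on $\Sigma$. Together with $\zeta=0$, it is a
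multiplier. $\Box$

\section{Multipliers on Clifford tubes}

We turn to cases (B) and (C), and set $\sigma:=1$ and $\sigma:=-1$, respectively.
Let $s:=|p|$ and $c:=\sqrt{1-s^2}$. Then $s=\sin2t$ in case (B) and $s=\cos2t$ in
case (C). We have $n=2(m_1+m_2)$ and $H=2\sigma(m_1c/s-m_2s/c)$. With a prime
denoting $d/dt$, it follows that
\begin{equation}\label{sc}
s'=2\sigma c,\qquad c'=-2\sigma s,\qquad \sigma cH=\frac{2m_1}{s}-ns.
\end{equation}
In particular, $s^2=m_1/(m_1+m_2)$ at $t_0$.

Off $M_+$, each point $x$ determines the element
$$
P:=\sum_i\hat p_iP_i,\qquad \hat p_i:=p_i/s,
$$
of the Clifford sphere, and $P^2=I$. The Euclidean gradient of $|p|$ is $2Px$, so
\begin{equation}\label{Px}
Px=sx+\sigma c\nu,\qquad P\nu=\sigma cx-s\nu.
\end{equation}
The gradient $\nabla\hat p_i=2(P_ix-\hat p_iPx)/s$ is orthogonal to $\nu$, and
\begin{equation}\label{divP}
\dv P=\sum_iP_i\nabla\hat p_i=\frac{2m_1}{s}\,x.
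\end{equation}
From $\Delta p_i=-2(n+2)p_i$ and~\eqref{sc} we get
$\Delta\hat p_i=-4m_1\hat p_i/s^2$. Therefore $\omega(t)P$ is harmonic exactly
when
\begin{equation}\label{ode}
\omega''+H\omega'=\frac{4m_1}{s^2}\,\omega.
\end{equation}
In the variable $q:=c^2/s^2$ this becomes
$$
4q(1+q)\omega_{qq}+2\big(m_2+1+(3-m_1)q\big)\omega_q=m_1\omega,
$$
which is the hypergeometric equation in $-q$ with parameters
$(\frac12,-\frac{m_1}{2};\frac{m_2+1}{2})$. We take its solution of exponent
$1/2$ at infinity in case (B), and its solution regular at zero in case (C). By
Euler's integral these are, respectively,
\begin{eqnarray}
\omega&=&q^{-1/2}\int_0^1(1+y^2/q)^{m_2/2-1}(1-y^2)^{m_1/2}\,dy,\label{omB}\\
\omega&=&\int_0^1(1+qy^2)^{m_1/2}(1-y^2)^{m_2/2-1}\,dy.\label{omC}
\end{eqnarray}
In either case $\omega P$ extends smoothly across the core, and $\omega$ is
nonnegative and increasing in $t$. Set
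$$
W:=-2\sigma\omega P,\qquad \zeta:=c(\omega'+H\omega).
$$

\begin{lemma}\label{identity}
The function $\zeta$ is smooth across the core, and
$$
\Delta\zeta+2(n+2)\zeta=0,\qquad \ell(W)=2\zeta x+\nabla\zeta.
$$
\end{lemma}

\noindent {\em Proof}. By~\eqref{sc}, $(cH)'=-4m_1c/s^2-2nc$. With~\eqref{ode}
this gives
$$
\zeta'=-2\sigma s\omega'-2nc\omega.
$$
Differentiating once more,
\begin{eqnarray*}
\zeta''+H\zeta'&=&-(2n+4)c\omega'-2ncH\omega
-4\sigma\Big(\frac{2m_1}{s}-ns\Big)\omega\\
&=&-2(n+2)\zeta.
\end{eqnarray*}
Next, by~\eqref{Px} and~\eqref{divP},
\begin{eqnarray*}
\ell(\omega P)&=&n\omega Px-\omega'P\nu-\frac{2m_1\omega}{s}\,x\\
&=&-\sigma c(\omega'+H\omega)x+(\sigma nc\omega+s\omega')\nu\\
&=&-\sigma\Big(\zeta x+\frac12\zeta'\nu\Big).
\end{eqnarray*}
This is the formula for $\ell(W)$. It also shows that $2\zeta=\la\ell(W),x\ra$ is
smooth. $\Box$

\begin{lemma}\label{clifford}
In cases {\rm (B)} and {\rm (C)}, the pair $(W,\zeta)$ is a multiplier on
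$T_{t_1}$ for all $t_1$ near $t_0$.
\end{lemma}

\noindent {\em Proof}. The eigenvalues of $W+\zeta I$ are $\zeta\pm2\omega$. By
continuity it suffices to show that $\zeta>2\omega$ on $T_{t_0}$. On that tube
$H\geq 0$, so $\zeta\geq 0$. By Lemma~\ref{identity}, $\zeta$ is then
superharmonic and takes its minimum at $t_0$, which is where $\omega$ takes its
maximum. So we need only prove that
\begin{equation}\label{goal}
c\,\omega'>2\omega\quad\mbox{at }t_0.
\end{equation}
Note that $q'/q=-4\sigma/(sc)$.

In case (B) the integral in~\eqref{omB} is nondecreasing in $t$, since
$m_2\geq 2$. Hence $c\,\omega'/\omega\geq 2/s>2$.

In case (C), differentiating~\eqref{omC} gives
$$
\frac{c\,\omega'}{\omega}=\frac{2m_1}{s}\,E,
$$
where $E$ is the mean of $qy^2/(1+qy^2)$ over $[0,1]$ with respect to the weight
$(1+qy^2)^{m_1/2}(1-y^2)^{m_2/2-1}$. Both $qy^2/(1+qy^2)$ and
$(1+qy^2)^{m_1/2-1}$ are nondecreasing in $y$. By Chebyshev's inequality, the mean
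does not increase when the exponent $m_1/2$ in the weight is replaced by 1. The
mean of $y^2$ with respect to $(1-y^2)^{m_2/2-1}$ is $1/(m_2+1)$, and $q=m_2/m_1$
at $t_0$. Therefore
$$
m_1E\geq\frac{m_1q}{m_2+1+q}=\Big(1+\frac{1}{m_1}+\frac{1}{m_2}\Big)^{-1}.
$$
By~\eqref{mult} this exceeds $s=(1+m_2/m_1)^{-1/2}$, which proves~\eqref{goal}.
$\Box$

\section{The rigidity theorem}

\begin{theorem}
For each isoparametric family in $S^{n+1}$ with $g\geq 3$ there is a $\delta>0$
with the following property. Let $T_\tau$ be a tube around either focal
submanifold whose boundary $M_\tau$ has nonnegative mean curvature. Let $N$ be a
compact connected Riemannian manifold with $\Ric\geq n$, whose boundary is
identified isometrically with $M_\tau$ in such a way that
$\II_{\partial N}\geq\II_{M_\tau}$. Then either $N$ is isometric to $T_\tau$, or
$$
\vol N\leq\vol T_\tau-\delta.
$$
\end{theorem}

\noindent {\em Proof}. Fix one of the two focal submanifolds as the core. Since
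$\lambda_1(T_{t_0})>n+1$, we have $\lambda_1(T_{t_1})>n+1$ for all $t_1>t_0$ close
to $t_0$. By Lemmas~\ref{cases}, \ref{homogeneous} and~\ref{clifford}, we may
choose such a $t_1$ for which $T_{t_1}$ carries a multiplier.
Proposition~\ref{criterion} then gives a $\delta$ that serves for all
$\tau\leq t_0$. Take the smaller of the constants for the two cores. $\Box$

\begin{corollary}
Ge's conjecture holds for all metrics on a mean convex isoparametric tube that are
sufficiently $C^0$-close to the round one. It also holds, with no further
hypothesis, for every such tube of volume at most $\delta$.
\end{corollary}

\begin{remark}
The constant $\delta$ comes from a compactness argument and is not explicit. Apart
from Proposition~\ref{symmetric}, our method says nothing about fillings of deficit
at least $\delta$. These are what remains of the conjecture.
\end{remark}

\end{document}
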